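\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}

\begin{document}

\title{Warped Product Rigidity in Arbitrary Signature}
\author{Claude}
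\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the rigidity theorem of He, Petersen and Wylie for the system $\Hess w=wq$ to pseudo-Riemannian manifolds. A closed manifold of index $\nu$ with $k+1\geq3$ independent solutions is a warped product with fiber a round $k$-sphere if $k>\nu$, and also if $k=\nu$ unless $k$ is $3$ or $7$. Neither completeness nor simple connectivity is assumed, and there are counterexamples for all other pairs $(k,\nu)$. We also determine when a complete simply connected manifold splits, and find the local form of every metric with at least three independent solutions.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(M^n,g)$ be a connected pseudo-Riemannian manifold and $q$ a smooth symmetric $2$-tensor on it. This paper is about the vector space
\[
W(M;q)=\{w\in C^\infty(M):\Hess w=wq\}.
\]
He, Petersen and Wylie \cite[Theorems A and B]{HPW} proved that on a complete, simply connected Riemannian manifold two independent solutions force a warped product decomposition, and that the solutions then come from the fiber. Their theorem is used in the classification results of \cite{GH,PW}. For indefinite metrics the earlier results that we know of concern special equations, such as those where the Hessian is proportional to $g$, see \cite{BG,KR}, and the Gallot--Tanno equation on closed manifolds, see \cite{MM}. Here both $q$ and the signature are arbitrary.

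The following notions are adapted from \cite{HPW}. Complete always means geodesically complete.

\begin{defn*}
A \emph{fiber space} $(F^k,g_F,\tau)$ is a complete connected pseudo-Riemannian manifold with a function $\tau$ such that $\dim W(F;-\tau g_F)=k+1$. If $k\geq2$ we require that $F$ have constant curvature $\tau$. The unit sphere with either sign of its metric, written $\pm\sph^k$, is a fiber space whose solutions are the linear functions.
\end{defn*}

\begin{defn*}
A subspace $W\subset W(M;q)$ \emph{splits} $M$ if
\[
(M,g)=B\times_uF=(B\times F,\ g_B+u^2g_F),\qquad
W=\{u\cdot v: v\in W(F;-\tau g_F)\}.
\]
Here $F$ is a fiber space, $B$ is a pseudo-Riemannian manifold, and $u\geq0$ is a smooth function on $B$ that vanishes exactly on $\partial B$. When $\partial B\neq\emptyset$ it is understood that $F=\pm\sph^k$ and that the fibers over $\partial B$ are collapsed to points.
\end{defn*}

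If $g$ has signature $(n_-,n_+)$, we call $\nu=\min\{n_-,n_+\}$ its \emph{index}. Our main result says exactly how many solutions are needed to split a closed manifold of a given index.

\begin{thma}
Let $(M,g)$ be closed of index $\nu$, and let $W\subset W(M;q)$ have dimension $k+1\geq3$. If
\[
k>\nu,\qquad\text{or}\qquad k=\nu\ \text{ and }\ k\neq3,7,
\]
then $W$ splits $M$ with fiber $\pm\sph^k$.

For every other pair $(k,\nu)$ with $k\geq2$ there are a closed manifold of index $\nu$ and a tensor $q$ such that $W(M;q)$ has dimension $k+1$ and does not split $M$, even locally.
\end{thma}

\begin{rem*}
Closed indefinite manifolds can be incomplete, and we assume neither completeness nor simple connectivity. In particular every closed Lorentzian manifold with three independent solutions splits. For every $k$, this becomes false if ``closed'' is replaced by ``complete and simply connected'', see Example \ref{ex:noncompact}. We also obtain the sharp bound $\dim W(M;q)\leq n-\nu+1$ on closed manifolds, see Corollary \ref{cor:bound}.
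\end{rem*}

\begin{rem*}
Most of the work is in the case $k=\nu$. The exceptions come from Adams' theorem on vector fields on spheres \cite{Adams}. Kobayashi and Yoshino \cite{KY} used that theorem to show that the tangential symmetric space of the complex $k$-sphere has compact quotients only for $k=1,3,7$; for the complex sphere itself see \cite{KMT}. Our manifolds need not be locally homogeneous and can have any dimension $n\geq2k$, so the vector fields must be found in another way. We obtain them from the dynamics of commuting null Killing fields. The closest earlier result of this kind is due to Mehidi and Zeghib \cite{MZ}: on a closed Lorentzian manifold, a parallel null field with closed orthogonal leaves has an equicontinuous flow.
\end{rem*}

To describe what happens without compactness, set, as in \cite{HPW},
\[
W_p=\{w\in W:w(p)=0\},\qquad S=\{p:W_p=W\},\qquad
\cF_p=\{\nabla w|_p:w\in W_p\}.
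\]
Then $\cF$ is a distribution of rank $k$ on $M-S$. Let $\Omega\subset M-S$ be the open set where it is nondegenerate. Where $W$ splits the metric, $\cF$ is tangent to the fibers and so is nondegenerate. This is the only obstruction.

\begin{thmb}
Let $(M,g)$ be complete or closed, and let $W\subset W(M;q)$ have dimension $k+1\geq2$.
\begin{enumerate}
\item Each component of $\Omega$ has a normal covering that is split by the pullback of $W$.
\item If $M$ is simply connected or $S\neq\emptyset$, then $W$ splits $M$ if and only if $\Omega=M-S$.
\item If $k\geq2$, then $\Omega$ is either dense or empty.
\end{enumerate}
\end{thmb}

\begin{rem*}
For Riemannian metrics $\Omega=M-S$, so part (2) recovers the splitting in \cite[Theorems A and B]{HPW}.
\end{rem*}

The last result also covers the points where $\cF$ degenerates. The warped product is replaced there by a family of quadrics.

\begin{thmc}
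Let $(M,g)$ be arbitrary, and let $W\subset W(M;q)$ have dimension $k+1\geq3$.
\begin{enumerate}
\item Each point of $M-S$ has a neighborhood that can be identified with an open subset of
\[
\Big\{(b,x,y)\in B\times\R^{k+1-r}\times\R^r:\ \sum\epsilon_ix_i^2+2\sum y_jz_j(b)=h(b),\ \ (x,z(b))\neq0\Big\}
\]
in such a way that
\[
g=\beta+\sum\epsilon_i\,dx_i^2+2\sum dy_j\,dz_j,\qquad W=\Span\{x_i,z_j\}.
\]
Here $0\leq r\leq k+1$, $\epsilon_i=\pm1$, $B$ is a manifold of dimension $n-k$, $h$ and $z_j$ are functions on $B$, and $\beta$ is a symmetric $2$-tensor on $B$.
\item Each point of $S$ has a chart in which $W$ consists of linear functions and $g=g_0+\beta$. Here $g_0$ is a metric with constant coefficients and gradient $\nabla^0$, and $\beta(K,\cdot)=0$, $\Lie_K\beta=0$ for all $K=v\nabla^0w-w\nabla^0v$ with $v,w\in W$.
\end{enumerate}
Conversely, any data as in \textup{(1)} or \textup{(2)} for which $g$ is nondegenerate give a $(k+1)$-dimensional space of solutions for some $q$.
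\end{thmc}

\begin{rem*}
Two questions remain. For noncompact manifolds our description along the degenerate set is only local. Also, our closed counterexamples for $k=3,7$ are complete and simply connected, but those for other values of $k$ are neither. We do not know whether these two hypotheses would enlarge the range in Theorem A.
\end{rem*}

Section 1 contains basic properties and the examples. In Section 2 we construct a constant bilinear form on $W$. Theorems B and C are proved in Sections 3 and 4. Section 5 treats closed manifolds, including the dynamics in the case $k=\nu$, and Section 6 completes the proof of Theorem A.

\section{Basic Properties and Examples}

Throughout, $W\subset W(M;q)$ has dimension $k+1\geq2$, $Q$ is the operator with $q=g(Q\cdot,\cdot)$, and
\[
\Phi:M\to W^*,\qquad \Phi(p)(w)=w(p).
\]
The first two statements below are essentially in \cite{HPW}, and their proofs do not depend on the signature.

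\begin{prop}\label{prop:basic}
A solution is determined by its value and differential at one point. The map $\Phi$ is a submersion at the points of $S$, so $S$ is a submanifold of codimension $k+1$ and $M-S$ is connected and dense. The map $[\Phi]:M-S\to P(W^*)$ is a submersion, whose fibers are totally geodesic and tangent to $\cB=\cF^\perp$.
\end{prop}

\begin{proof}
Along a geodesic $\gamma$ all solutions satisfy the same equation
\begin{equation}\label{eq:ode}
f''=q(\dot\gamma,\dot\gamma)f.
\end{equation}
Thus the set where $w$ and $dw$ both vanish is open and closed. It follows that $w\mapsto dw_p$ is injective on $W_p$, which gives both submersion statements and $\ker d[\Phi]=\cF^\perp$. By \eqref{eq:ode}, the functions in $W_p$ vanish along every geodesic tangent to $\cB_p$.
\end{proof}

For $A\in\wedge^2W$ define a vector field $K_A$, linear in $A$, by
\[
K_{v\wedge w}=v\nabla w-w\nabla v.
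\]
The equation gives
\begin{equation}\label{eq:nablaK}
\nabla_XK_{v\wedge w}=dv(X)\nabla w-dw(X)\nabla v,
\end{equation}
so $K_A$ is a Killing field. We regard $A$ as a $2$-form on $W^*$ and write $i_x(v\wedge w)=x(v)w-x(w)v$. Then $K_A(p)$ is the gradient at $p$ of the function $i_{\Phi(p)}A\in W_p$. So the $K_A$ vanish on $S$ and span $\cF$ on $M-S$. For $p\notin S$ we have $K_A(p)=0$ exactly when $A\in\wedge^2W_p$.

\begin{lem}\label{lem:converse}
Let $W$ be any space of smooth functions of dimension $k+1\geq2$, such that $\Phi$ is a submersion at its zeros. If all $K_A$ are Killing fields, then $W\subset W(M;q)$ for a smooth tensor $q$.
\end{lem}

\begin{proof}
The Killing equation for $K_{v\wedge w}$ is $v\Hess w=w\Hess v$. This defines $q$ away from the zeros of $\Phi$. Near a zero, two independent elements $v,w$ are part of a coordinate system. The same identity shows that $\Hess w$ vanishes on $\{w=0\}$, so $w^{-1}\Hess w$ extends smoothly.
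\end{proof}

We now give the closed examples. In both, $W$ has a basis with $\sum w_i^2=1$. On a closed manifold this implies $W=W(M;q)$. Indeed, any solution $w$ has a critical point $p$, and there it has the same value and differential as $w(p)\sum w_i(p)w_i\in W$.

\begin{example}\label{ex:37}
Let $k=3$ or $7$. Quaternion or octonion multiplication gives an orthonormal coframe $\eta_1,\dots,\eta_k$ of Killing $1$-forms on $\sph^k$. On the $i$-th factor of $(\sph^3)^k$ let $\zeta_i$ be the Hopf field and $\vartheta_i$ the Hopf connection form, with $\vartheta_i(\zeta_i)=1$. Let $g'$ be the pullback of the product metric on $(\sph^2)^k$. Then
\[
M=\sph^k\times(\sph^3)^k,\qquad g=2\sum\eta_i\,\vartheta_i+g'
\]
is closed, simply connected and of index $k$. Each $\zeta_i$ is a Killing field dual to $\eta_i$.

Let $W$ be the linear functions on $\sph^k$. For $v,w\in W$ write $v\,dw-w\,dv=\sum f_i\eta_i$. This is also a Killing form on the round sphere, so the symmetric product $\sum df_i\,\eta_i$ vanishes. Hence $K_{v\wedge w}=\sum f_i\zeta_i$ is a Killing field of $g$, and Lemma \ref{lem:converse} applies. The distribution $\cF=\Span\{\zeta_i\}$ is totally null.

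This metric is complete. Along a geodesic the quantities $\eta_i(\dot\gamma)$ and $g'(\dot\gamma,\dot\gamma)$ are constant, and $p_i=\vartheta_i(\dot\gamma)$ solve the linear system $\sum(\dot p_i\,\eta_i+p_i\,d\eta_i(\dot\gamma,\cdot))=0$, whose coefficients are bounded.
\end{example}

\begin{example}\label{ex:sol}
Let $k$ be arbitrary. On $(\R^{k+1}-\{0\})\times\R^{k+1}\times\R^{k+1}$, with coordinates $(z,y,y')$, take
\[
g=\frac{2\,dy\cdot dz}{|z|^2}+|z|^2\,|dy'|^2,\qquad w_i=\frac{z_i}{|z|}.
\]
The index is $k+1$. The fields $K_{w_i\wedge w_j}=z_i\partial_{y_j}-z_j\partial_{y_i}$ are Killing and span a totally null distribution.

We form a quotient using a hyperbolic toral automorphism, in the manner of \cite{MN}. Let $\lambda^{\pm1}$ be the eigenvalues of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and choose a lattice in $\R^2$ that is preserved by $\operatorname{diag}(\lambda,\lambda^{-1})$. Divide each $(y_i,y_i')$-plane by this lattice, and then divide by the isometry $(z,y,y')\mapsto(\lambda z,\lambda y,\lambda^{-1}y')$. The result is a torus bundle over $\sph^k\times\sph^1$ to which $g$ and the $w_i$ descend. Again Lemma \ref{lem:converse} applies. This metric is incomplete, as $\dot z/|z|^2$ is constant along geodesics of the cover.
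\end{example}

Without compactness $\cF$ can degenerate already in Lorentzian signature.

\begin{example}\label{ex:noncompact}
On Minkowski space of dimension at least $k+1$, the space $W=\Span\{t,x_1,\dots,x_k\}$ has $\Omega=\{t^2\neq x_1^2+\dots+x_k^2\}$. On $\R^{k+2}$, the metric
\[
2\,ds\,dt+y^2dt^2+dy^2+dx_1^2+\dots+dx_{k-1}^2
\]
is the product of a Cahen--Wallach symmetric space with $\R^{k-1}$, so it is complete. Its parallel fields are spanned by $\partial_s$ and the $\partial_{x_i}$. Thus $W(M;0)=\Span\{1,t,x_1,\dots,x_{k-1}\}$, and for this space $\Omega=\emptyset$.
\end{example}

\section{The Characteristic Form}

The form $\mu$ below is called $\bar\mu$ in \cite{HPW}, where its constancy is deduced from the warped product structure. We need a proof that does not presuppose a splitting.

\begin{prop}\label{prop:mu}
There is a smooth function $\kappa$ on $M-S$ with $Q|_{\cF}=-\kappa I$. For $v,w\in W$ the function
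\[
\mu(v,w)=\kappa vw+g(\nabla v,\nabla w)
\]
is constant on the leaves of $\cB$, and it extends continuously to $S$ with value $g(\nabla v,\nabla w)$. If $k\geq2$, it is constant on $M$.
\end{prop}

\begin{proof}
Let $p\notin S$ and $w\in W_p$. Differentiating $\nabla\nabla w=wQ$ gives
\begin{equation}\label{eq:curv}
R(X,Y)\nabla w=dw(X)QY-dw(Y)QX\qquad\text{at }p.
\end{equation}
Pairing with $\nabla w$ yields $dw\wedge q(\nabla w,\cdot)=0$ at $p$. So every nonzero vector of $\cF_p$ is an eigenvector of $Q$, and they share one eigenvalue $-\kappa(p)$. It is smooth because $\cF$ is. As an eigenvalue of $Q$ it stays bounded near each point of $S$, which gives the continuous extension.

Since $(Q+\kappa)K_{v\wedge w}=0$, there is a smooth field $Z$ on $M-S$ with $(Q+\kappa)\nabla w=wZ$ for all $w\in W$. Hence
\[
d\big(\mu(v,w)\big)=vw\,\omega,\qquad \omega=d\kappa+2g(Z,\cdot).
\]
Take $v\in W_p$ and $w(p)=1$. As $vw\,\omega$ is closed, $dv\wedge\omega=0$ at $p$. Thus $\omega_p$ is a multiple of $dv_p$ for each nonzero $v\in W_p$. It therefore vanishes on $\cB_p$, and it is zero if $k\geq2$.
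\end{proof}

The definition of $\mu$ gives
\begin{equation}\label{eq:action}
K_{v\wedge w}(z)=\mu(w,z)\,v-\mu(v,z)\,w,\qquad v,w,z\in W.
\end{equation}
So when $\mu$ is constant, each $K=K_A$ maps $W$ to itself. Killing fields commute with the gradient, and therefore
\begin{equation}\label{eq:bracket}
[K,K_{v\wedge w}]=K_{Kv\wedge w}+K_{v\wedge Kw}.
\end{equation}
It follows that the $K_A$ form a Lie algebra $\mathfrak g$ and that $\cF$ is integrable. For $k=1$ both facts are trivial.

\begin{cor}\label{cor:omega}
Let $k\geq2$. If the nullity of $\mu$ is at most one, then $\Omega$ is dense. Otherwise $\Omega$ is empty.
\end{cor}

\begin{proof}
The metric on $\cF_p\cong W_p$ is the restriction of $\mu$ to the hyperplane $\ker\Phi(p)$. If $\mu$ is nondegenerate, this gives $\Omega=\{\mu^{-1}(\Phi,\Phi)\neq0\}$. If its kernel is $\R z$, it gives $\Omega=\{z\neq0\}$. Both sets are dense because $[\Phi]$ is an open map. A larger kernel meets every hyperplane nontrivially.
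\end{proof}

\section{The Warped Product Structure}

In this section $M$ is complete or closed. In either case Killing fields are complete, see \cite[Chapter 9]{ON}. By Palais' theorem \cite{Palais}, $\mathfrak g$ integrates to an isometric action of a connected, simply connected Lie group $G$. The action fixes $S$, and its other orbits are the leaves of $\cF$. So it preserves $\cF$, $\cB$ and each component of $\Omega$.

\begin{thm}\label{thm:cover}
Let $\Omega_0$ be a component of $\Omega$, and $B$ the leaf of $\cB|_{\Omega_0}$ through a point $p$. Let $H$ be the identity component of the stabilizer of $p$, and $F=G/H$. Then
\[
\Theta:B\times F\to\Omega_0,\qquad \Theta(b,\phi H)=\phi(b)
\]
is a normal covering, and $\Theta^*W$ splits $\Theta^*g$ with base $B$ and fiber $F$.
\end{thm}

\begin{proof}
For $b\in B$ we have $W_b=W_p$, so $H$ is also the identity component of the stabilizer of $b$. Thus $\Theta$ is well defined. It is a local diffeomorphism because $TM=\cB\oplus\cF$ on $\Omega$. The images obtained from different leaves are open, and any two are equal or disjoint. So $\Theta$ is onto.

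The group $G_B=\{\psi\in G:\psi(B)=B\}$ normalizes $H$, and $G_B/H$ acts freely on $B\times F$ by $(b,\phi H)\mapsto(\psi(b),\phi\psi^{-1}H)$. Its orbits are the fibers of $\Theta$. If $\Theta$ is injective on an open set $O$, then $\Theta^{-1}(\Theta(O))$ is the disjoint union of the translates of $O$. Hence $\Theta$ is a normal covering.

Pull everything back to $B\times F$, where $G$ acts on the second factor only. The metric is $g_B+g_b$, with $g_b$ a $G$-invariant metric on $F$ for each $b\in B$. Put $g_F=g_p$ and $\bar w=w(p,\cdot)$. Since $[\Phi]$ is constant along $B$, there is a positive function $u$ on $B\times F$ with $w=u\bar w$ for all $w\in W$. On $\{b\}\times F$ we get
\begin{equation}\label{eq:warp}
g_b(K_{v\wedge w},\cdot)=v\,dw-w\,dv=u^2(\bar v\,d\bar w-\bar w\,d\bar v)=u^2g_F(K_{v\wedge w},\cdot).
\end{equation}
So $g_b=u^2g_F$. Both metrics are $G$-invariant, so $u$ depends only on $b$.

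It remains to see that $F$ is a fiber space. The fields $\bar v\nabla\bar w-\bar w\nabla\bar v$ on $F$ are Killing and span $TF$. By Lemma \ref{lem:converse} and Proposition \ref{prop:mu}, the functions $\bar w$ lie in $W(F;-\tau g_F)$ for some function $\tau$. They fill this space by Proposition \ref{prop:basic}. If $k\geq2$, then \eqref{eq:curv} shows that all sectional curvatures at $y\in F$ equal $\tau(y)$, which is constant by homogeneity.

Finally, given $V\in T_yF$, choose solutions on $F$ with $\bar v=1$, $d\bar v=0$, $\bar w=0$ and $\nabla\bar w=V$ at $y$. By \eqref{eq:nablaK}, their Killing field has value $V$ and vanishing covariant derivative at $y$. Its orbit through $y$ is therefore a geodesic defined for all time. So $F$ is complete.
\end{proof}

When $\mu$ is definite no covering is needed.

\begin{prop}\label{prop:sphere}
Suppose that $\mu$ is constant and definite, and that $k\geq2$ or $S\neq\emptyset$. Then $W$ splits $M$ with fiber $\pm\sph^k$.
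\end{prop}

\begin{proof}
Replacing $g$ by $-g$ changes the sign of $\mu$, so we may choose a $\mu$-orthonormal basis $w_0,\dots,w_k$ and identify $W^*$ with $\R^{k+1}$. By \eqref{eq:action}, $G$ acts on $\R^{k+1}$ as the full group $SO(k+1)$, and $\Phi$ is equivariant.

The set $D=\{w_1=\dots=w_k=0\}$ is a nondegenerate submanifold, since $\nabla w_1,\dots,\nabla w_k$ are orthonormal along it. Along $S$, $\nabla w_0$ is a unit vector tangent to $D$. So $B=D\cap\{w_0\geq0\}$ is a manifold with boundary $S$. Put $u=w_0|_B$.

We claim that the stabilizer in $G$ of $e_0\in\sph^k$ fixes $D$ pointwise. If $k\geq2$, this stabilizer is connected, and it is generated by the fields $K_{w_i\wedge w_j}$ with $i,j\geq1$, which vanish on $D$. If $k=1$, it is generated by the time $2\pi$ map of $K_{w_0\wedge w_1}$. By \eqref{eq:nablaK}, that isometry fixes a point of $S$ and has differential $I$ there, so it is the identity.

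Thus $\Theta(b,\phi e_0)=\phi(b)$ defines a smooth map $B\times\sph^k\to M$ with $\Phi(\Theta(b,y))=u(b)y$. It collapses the spheres over $\partial B$. On $\operatorname{int}B\times\sph^k$ it is a local diffeomorphism and a bijection onto $M-S$. Since $K_{w_i\wedge w_j}$ acts on $\sph^k$ as $y_i\partial_j-y_j\partial_i$, the computation \eqref{eq:warp} gives $\Theta^*g=g_B+u^2g_{\sph^k}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Parts (1) and (3) are Theorem \ref{thm:cover} and Corollary \ref{cor:omega}. In (2) we have already noted that the condition is necessary, so assume $\Omega=M-S$. If $S=\emptyset$ and $M$ is simply connected, the covering in Theorem \ref{thm:cover} is a diffeomorphism.

Suppose now that $p\in S$. For any nonzero $x\in W^*$ there is a geodesic $\gamma$ from $p$ with $d\Phi(\dot\gamma(0))=x$. By \eqref{eq:ode}, $\Phi(\gamma(t))$ is a positive multiple of $x$ for small $t>0$. This has two consequences: some leaf of $\cB$ has $p$ in its closure, and every hyperplane of $W$ occurs as $W_{p'}$ for some $p'\notin S$.

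The group $G$ fixes $p$ and, by Theorem \ref{thm:cover}, is transitive on the leaves of $\cB$. So all leaves have $p$ in their closure, and $\mu$ is constant by Proposition \ref{prop:mu}, even if $k=1$. Moreover $\mu$ is nondegenerate on every hyperplane. A nonzero null vector $v$ would lie in a hyperplane contained in $v^\perp$, so $\mu$ is definite. Now apply Proposition \ref{prop:sphere}.
\end{proof}

\section{The Local Structure}

In this section we prove Theorem C. No completeness is assumed.

\begin{proof}[Proof of Theorem C]
We begin with the converse. For data as in (1), let $\hat g$ be the tensor on $B\times\R^{k+1}$ given by the formula for $g$, and let $f=\sum\epsilon_ix_i^2+2\sum y_jz_j-h$. Put $x_i^\sharp=\epsilon_i\partial_{x_i}$ and $z_j^\sharp=\partial_{y_j}$, and extend to formal linear combinations $w$ of the $x_i,z_j$. Then
\[
\hat g(w^\sharp,\cdot)=dw,\qquad \Lie_{w^\sharp}\hat g=0,\qquad w^\sharp(f)=2w.
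\]
So $\{f=0\}$ is a hypersurface where $(x,z)\neq0$. The field $vw^\sharp-wv^\sharp$ is tangent to it, preserves $\hat g$, and is dual to $v\,dw-w\,dv$. If a nontrivial combination $v$ vanished on an open part of the hypersurface, then $v^\sharp$ would lie in the kernel of $g$ there. Hence $\dim W=k+1$, and Lemma \ref{lem:converse} applies. For data as in (2), each $K$ preserves $g$ and is $g$-dual to $v\,dw-w\,dv$, so the same lemma applies.

\smallskip
(1) Choose a basis $x_i,z_j$ of $W$ such that $\mu(x_i,x_l)=\epsilon_i\delta_{il}$ and the $z_j$ span the kernel of $\mu$. Write
\[
w=\sum\epsilon_i\mu(w,x_i)\,x_i+\sum\ell_j(w)\,z_j,\qquad \ell_j\in W^*.
\]
We first find local functions $y_j$ with
\begin{equation}\label{eq:y}
K_{v\wedge w}(y_j)=\ell_j(w)v-\ell_j(v)w.
\end{equation}
Fix $\ell=\ell_j$ and put $f_A=-i_\ell A\in W$, which is the right-hand side when $A=v\wedge w$. It vanishes at $p$ if $A\in\wedge^2W_p$, so $K_A\mapsto f_A$ defines a smooth $1$-form on $\cF$. From \eqref{eq:action} we have $\ell(K_Az)=-\mu(f_A,z)$. By \eqref{eq:bracket}, for $A'=v\wedge w$ the value of this $1$-form on $[K_A,K_{A'}]$ is
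\[
K_Af_{A'}+\ell(K_Aw)v-\ell(K_Av)w=K_Af_{A'}-K_{A'}f_A.
\]
So the form is closed on the leaves. In a foliation chart, with projection $\pi$ to the local leaf space $B$, the Poincar\'e lemma with parameters gives $y_j$.

By \eqref{eq:action} and \eqref{eq:y}, the functions $z_j$ and $h=\sum\epsilon_ix_i^2+2\sum y_jz_j$ are annihilated by all $K_A$, so they descend to $B$. The same formulas show that the map $(\pi,x,y)$ into the model hypersurface sends $K_{v\wedge w}$ to $vw^\sharp-wv^\sharp$. In particular it sends $\nabla w|_p$ to $w^\sharp$ for $w\in W_p$. Its differential is thus injective on $\cF=\ker d\pi$, and it is a local diffeomorphism onto its image in the $n$-dimensional model. By the first paragraph, the tensor
\[
\beta=g-\sum\epsilon_i\,dx_i^2-2\sum dy_j\,dz_j
\]
satisfies $\beta(K_A,\cdot)=0$ and $\Lie_{K_A}\beta=0$. So it also descends to $B$.

\smallskip
(2) Use normal coordinates at $p\in S$ and let $g_0$ be the constant metric $g|_{T_pM}$. By \eqref{eq:ode}, there is a smooth function $\lambda$ with $\lambda(0)=1$ such that $w(X)=\lambda(X)\,dw_p(X)$ for all $w\in W$. Killing fields that vanish at $p$ are linear in these coordinates, so \eqref{eq:nablaK} gives
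\[
K_{v\wedge w}|_X=dv_p(X)\nabla w|_p-dw_p(X)\nabla v|_p.
\]
Apply this field to $z=\lambda\,dz_p$ and compare with \eqref{eq:action}, using $\mu(v,w)=g(\nabla v,\nabla w)|_p$. The result is $K_A\lambda=0$. Therefore the change of coordinates $X\mapsto\lambda(X)X$ preserves the linear fields $K_A$. In the new chart $W$ consists of linear functions and $K_{v\wedge w}=v\nabla^0w-w\nabla^0v$. This field is Killing and dual to $v\,dw-w\,dv$ for both $g$ and $g_0$, which proves (2).
\end{proof}

\section{Closed Manifolds}

From now on $M$ is closed and $k\geq2$.

\begin{prop}\label{prop:dichotomy}
Either $\mu$ is definite and $W$ splits $M$ with fiber $\pm\sph^k$, or $\mu=0$. In the second case $\cF$ is totally null and $k\leq\nu$, with $k<\nu$ if $S\neq\emptyset$.
\end{prop}

\begin{proof}
Killing fields preserve volume, so each $K_A$ acts on $W$ as a skew operator for the $L^2$ inner product. If $\mu$ is not definite, choose $v\neq0$ with $\mu(v,v)=0$. By \eqref{eq:action}, the square of $K_{v\wedge w}|_W$ has trace $2\mu(v,w)^2\geq0$. A skew operator with this property is zero. Using \eqref{eq:action} again, $\mu(w,\cdot)=0$ for every $w$ independent of $v$, so $\mu=0$. In that case the gradients at $p$ of the elements of $W_p$ form a totally null space, of dimension $k$ if $p\notin S$ and $k+1$ if $p\in S$. The definite case is Proposition \ref{prop:sphere}.
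\end{proof}

\begin{cor}\label{cor:bound}
On a closed manifold of index $\nu$ we have $\dim W(M;q)\leq n-\nu+1$, and this is sharp.
\end{cor}

\begin{proof}
The bound is clear if $\dim W(M;q)\leq2$. Otherwise $\cF$ is definite or totally null, so its rank is at most $n-\nu$. Equality holds for the linear functions on the first factor of the product of $\sph^{n-\nu}$ with a negative definite flat $\nu$-torus.
\end{proof}

\subsection{The borderline case}
For the rest of this section assume that $\mu=0$ and $k=\nu$. Then $S=\emptyset$. By \eqref{eq:action} and \eqref{eq:bracket}, the fields $K_A$ commute and annihilate $W$. After changing the sign of $g$ if necessary, $\cF^\perp/\cF$ is positive definite.

Fix a Euclidean inner product on $W$, and replace $(g,W)$ by $(|\Phi|^{-2}g,\ |\Phi|^{-1}W)$. The fields $K_A$ do not change, and they remain Killing because $K_A|\Phi|=0$. By Lemma \ref{lem:converse} and \eqref{eq:action}, all our assumptions persist for a new tensor $q$. So we may assume that $\Phi$ is a submersion to the unit sphere $\sph^k\subset W^*$. It is onto because $M$ is closed.

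We use the following standard fact, see \cite[Chapter I, Theorem 3.2]{Kob}. The group $\Iso(M,g)$ is a Lie group, and evaluation on one orthonormal frame embeds it as a closed submanifold of the orthonormal frame bundle. As $M$ is closed, a set of isometries whose differentials at one point are bounded is relatively compact.

Let $\overline G\subset\Iso(M,g)$ be the closure of the group generated by the flows of the $K_A$. It is a connected abelian Lie group that fixes every function in $W$. Its maximal compact subgroup is a torus $T$, and $\overline G/T$ is a vector space. Taking time one maps gives a linear map
\[
\ell:\wedge^2W\to\overline G/T,\qquad\text{and we put}\quad \ft=\ker\ell.
\]
Thus $A\in\ft$ exactly when the flow of $K_A$ lies in $T$.

\begin{lem}\label{lem:nondeg}
Every nonzero $A\in\ft$ is a nondegenerate $2$-form on $W^*$.
\end{lem}

\begin{proof}
Otherwise $i_{\Phi(p)}A=0$ for some $p$, so $A\in\wedge^2W_p$ and $K_A(p)=0$. By \eqref{eq:nablaK}, $\nabla K_A|_p$ is nonzero, and its square is zero because $\cF_p$ is totally null. The differential $I+t\nabla K_A|_p$ of the flow is then unbounded, a contradiction.
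\end{proof}

Our aim is the next statement, which forces $\ft$ to be large.

\begin{thm}\label{thm:isotropic}
Suppose that $\dim\ft<k$. Then for every $x\in\sph^k$ there is a nonzero subspace $\fs\subset\ft$ such that all forms in $\fs$ vanish identically on
\[
L=\{y\in W^*:A(x,y)=0\ \text{ for all }A\in\fs\}.
\]
\end{thm}

\subsection{The dynamics on a level set}
Fix $x\in\sph^k$, and let $N$ be a component of $\Phi^{-1}(x)$. It is closed, totally geodesic and $\overline G$-invariant, with $TN=\cF^\perp\supset\cF$. Let $U=\ker x\subset W$ and $w_0=\langle x,\Phi\rangle\in W$. Since $w_0$ attains its maximum on $N$, we have $w_0=1$ and $\nabla w_0=0$ there.

For $\alpha\in U$ the field $\xi_\alpha=\nabla\alpha|_N$ is parallel along $N$, because $\Hess\alpha=\alpha q$ vanishes there. These fields trivialize $\cF|_N$. Let $\phi_\alpha$ be the time one map of $K_{w_0\wedge\alpha}$. Then $\alpha\mapsto\phi_\alpha$ is an isometric action of $U$ on $M$, and on $N$ it is generated by the $\xi_\alpha$.

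Identify $U^*$ with $\{\lambda\in W^*:\lambda(w_0)=0\}$. Choose smooth $T$-invariant sections $X_\lambda$ of $TM|_N$, linear in $\lambda\in U^*$, with
\[
g(X_\lambda,\xi_\alpha)=\lambda(\alpha),\qquad g(X_\lambda,X_{\lambda'})=0.
\]
To obtain them, solve the first condition and average over $T$. Then, in dual bases of $U^*$ and $U$, replace $X_i$ by $X_i-\frac12\sum_jg(X_i,X_j)\xi_j$. Note that $dw(X_\lambda)=\lambda(w)$ for all $w\in W$.

Define a $U$-valued $1$-form $\theta$ on $N$ by $\lambda(\theta(Z))=g(X_\lambda,Z)$, so that $\theta(\xi_\alpha)=\alpha$. Norms on $N$ refer to the Riemannian metric $g+|\theta|^2$, and $\|\cdot\|$ is the supremum norm. The symbol $\nabla$ still denotes the connection induced from $M$. Each $\phi_\alpha$ fixes the $\xi_\beta$ and is isometric on $TN/\cF$, so it preserves the Riemannian volume of $N$.

Call a covariant tensor on $N$, possibly with values in a fixed vector space, \emph{transverse} if it vanishes whenever one argument lies in $\cF$. The norm of such a tensor depends only on the metric of $TN/\cF$. It is therefore preserved by $\phi_\alpha^*$ and by parallel transport. Let $P$ be the orthogonal projection of the transverse $L^2$ tensors onto those invariant under all $\phi_\alpha$. By the mean ergodic theorem,
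\begin{equation}\label{eq:P}
P(s\otimes\phi_\alpha^*s')=s\otimes Ps'\qquad\text{if $s$ is bounded and invariant.}
\end{equation}

Since the $\xi_\alpha$ are parallel, $\nabla_Z\theta$ is transverse for every $Z\in TN$. Put $\sigma_\alpha=\nabla_{\xi_\alpha}\theta=\Lie_{\xi_\alpha}\theta$. Then
\begin{equation}\label{eq:theta}
\nabla_Z\theta=\sigma_{\theta(Z)}+\chi(Z,\cdot)
\end{equation}
with $\chi$ a smooth transverse tensor. Along a geodesic $\gamma$ in $N$ the quantity $g(\dot\gamma,\dot\gamma)$ is constant, so \eqref{eq:theta} gives $\frac{d}{dt}\theta(\dot\gamma)=O(1+|\theta(\dot\gamma)|)$. Hence $N$ is complete.

The growth of $d\phi_\alpha$ on $TN$ is measured by the transverse $1$-forms
\[
a_\alpha=\phi_\alpha^*\theta-\theta=\int_0^1\phi_{t\alpha}^*\sigma_\alpha\,dt,
\qquad c_\alpha=Pa_\alpha=P\sigma_\alpha.
\]
The form $c_\alpha$ is linear in $\alpha$. Choose a basis $w_1,\dots,w_k$ of $U$, and denote components in this basis by superscripts. The map $\phi_\alpha$ preserves $\nabla$, and $\theta(d\phi_\alpha Z)=\theta(Z)+a_\alpha(Z)$. So pulling back \eqref{eq:theta} gives
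\begin{equation}\label{eq:grad}
\nabla a_\alpha=\sum_ia_\alpha^i\otimes\phi_\alpha^*\sigma_{w_i}+O(1).
\end{equation}
Here and below, implied constants are uniform on $N$ and independent of $\alpha$. In particular the next lemma applies to $e_\alpha=a_\alpha$.

\begin{lem}\label{lem:cocycle}
Let $e_\alpha$, $\alpha\in U$, be smooth transverse $U$-valued $1$-forms with
\[
e_{\alpha+\beta}=\phi_\alpha^*e_\beta+e_\alpha,\qquad \|\nabla e_\alpha\|=O(1+\|e_\alpha\|).
\]
If $m_j\to\infty$ and $\|e_{\alpha_j}\|=O(m_j)$, then a subsequence of $e_{\alpha_j}/m_j$ converges uniformly to an invariant Lipschitz form. Moreover $\|e_\alpha\|$ is bounded on the set $\{\alpha:Pe_\alpha=0\}$.
\end{lem}

\begin{proof}
The sequence is bounded in $C^1$, so it has a uniformly convergent subsequence with a Lipschitz limit. For fixed $\beta$, the form
\[
\phi_\beta^*e_\alpha-e_\alpha=\phi_\alpha^*e_\beta-e_\beta
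\]
has norm at most $2\|e_\beta\|$. So the limit is invariant. If $Pe_{\alpha_j}=0$ and $m_j=\|e_{\alpha_j}\|\to\infty$, the limit $e$ would satisfy both $\|e\|=1$ and $e=Pe=0$.
\end{proof}

Let $U_0=\{\alpha\in U:c_\alpha=0\}$, and let $U_1\subset U$ be the span of all values of all the forms $c_\alpha$.

\begin{prop}\label{prop:parallel}
The forms $c_\alpha$ are smooth and parallel, and $U_1\subset U_0$.
\end{prop}

\begin{proof}
We have $\|a_{j\alpha}\|\leq j\|\sigma_\alpha\|$ and $P(a_{j\alpha}/j)=c_\alpha$. By Lemma \ref{lem:cocycle}, $c_\alpha$ is Lipschitz and $a_{j\alpha}/j\to c_\alpha$ uniformly along a subsequence. The covariant derivatives are bounded, so they converge weakly in $L^2$. By \eqref{eq:grad}, $\nabla c_\alpha$ is the weak limit of $\sum_ic_\alpha^i\otimes\phi_{j\alpha}^*\sigma_{w_i}$. In particular it is transverse, and it is invariant because $c_\alpha$ is. Applying $P$ and \eqref{eq:P} gives
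\[
\nabla c_\alpha=\sum_ic_\alpha^i\otimes c_{w_i}.
\]
By induction on the order of derivatives, the $c_\alpha$ are smooth. In terms of the $\operatorname{End}(U)$-valued form $C(Z)\alpha=c_\alpha(Z)$, the equation reads
\begin{equation}\label{eq:riccati}
(\nabla_ZC)(Y)=C(Y)C(Z).
\end{equation}

It follows that $dC+C\wedge C=0$. So on the universal cover of $N$ there is a $GL(U)$-valued function $E$ with $dE=-CE$, and deck transformations multiply $E$ on the right by constant matrices. By \eqref{eq:riccati}, the transverse form $dE$ is parallel. Thus $E$ is an affine function along geodesics.

Put $\delta=\det E$. By the chain rule, the tensors $\nabla^m\delta$ are transverse and vanish for $m>k$. Take the largest $m\geq0$ with $\nabla^m\delta\not\equiv0$. This tensor is parallel, so its norm is a nonzero constant. A deck transformation preserves norms and multiplies $\delta$ by a constant, and that constant must therefore have absolute value one. Since $N$ is compact, $\delta$ is bounded. It is also a polynomial along each geodesic, and $N$ is complete. So $\delta$ is constant.

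Consequently $E^{-1}$ is polynomial along geodesics. If $Y$ is parallel along a geodesic, then $C(Y)=-dE(Y)E^{-1}$ is a polynomial bounded by $\|C\|\,g(Y,Y)^{1/2}$, hence constant. So $\nabla C=0$, and \eqref{eq:riccati} gives $C(Y)C(Z)=0$. Thus for $Z\in T_pN$ and $\beta=c_\alpha(Z)$, the parallel form $c_\beta$ vanishes at $p$, and therefore everywhere.
\end{proof}

Next we pass from bounds on $N$ to compactness in the isometry group of $M$.

\begin{prop}\label{prop:lift}
For each $\alpha\in U_0$ there is a unique $A_\alpha\in\ft$ with $i_xA_\alpha=\alpha$. For these $\alpha$,
\begin{equation}\label{eq:lift}
\sigma_\alpha=0,\qquad \nabla_{\xi_\alpha}X_\lambda=\nabla(i_\lambda A_\alpha).
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:cocycle}, $a_\alpha$ is bounded as $\alpha$ ranges over $U_0$. Hence so is $d\phi_\alpha|_{TN}$. Fix $p\in N$ and write
\[
d\phi_\alpha(X_\lambda|_p)=X_\lambda+Y_\lambda+\xi_{b(\lambda)},\qquad Y_\lambda\in\ker\theta,\quad b:U^*\to U.
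\]
For $Z\in\ker\theta$ at $\phi_\alpha(p)$ we have $g(Y_\lambda,Z)=\lambda(a_{-\alpha}(Z))$, so $Y_\lambda$ is bounded. Since $\phi_\alpha$ is an isometry,
\[
\lambda(b(\lambda'))+\lambda'(b(\lambda))=-g(Y_\lambda,Y_{\lambda'}),
\]
so the symmetric part of $b$ is bounded too.

The skew part of $b$ can be removed. For $A'\in\wedge^2U$, the time one map of $K_{A'}$ fixes $N$ pointwise, and by \eqref{eq:nablaK} it sends $X_\lambda$ to $X_\lambda+\xi_{i_\lambda A'}$. So we can choose $A'(\alpha)\in\wedge^2U$ such that the time one maps of $K_{w_0\wedge\alpha+A'(\alpha)}$, $\alpha\in U_0$, have bounded differentials at $p$. They form a relatively compact subset of $\overline G$.

Thus $\ell(w_0\wedge\alpha)$ stays within bounded distance of the subspace $\ell(\wedge^2U)$ as $\alpha$ ranges over $U_0$. By linearity it lies in that subspace. So $\ft$ contains an element $A_\alpha\in w_0\wedge\alpha+\wedge^2U$, and $i_xA_\alpha=\alpha$. Uniqueness follows from Lemma \ref{lem:nondeg}.

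The field $K_{A_\alpha}$ equals $\xi_\alpha$ on $N$, and its flow lies in $T$, so it preserves $X_\lambda$ and $\theta$. Hence $\sigma_\alpha=0$ and $\nabla_{\xi_\alpha}X_\lambda=\nabla_{X_\lambda}K_{A_\alpha}$. Now use \eqref{eq:nablaK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isotropic}]
The map $\alpha\mapsto A_\alpha$ is linear and injective. If $U_1=0$, then $U_0=U$ and $\dim\ft\geq k$. So $\fs=\{A_\beta:\beta\in U_1\}$ is nonzero. Since $A_\beta(x,y)=y(\beta)$, the space $L$ is the annihilator of $U_1$. It is spanned by $x$ and the $\lambda\in U^*$ that vanish on $U_1$. Fix two such functionals $\lambda,\lambda'$. We must show that $A_\beta(\lambda,\lambda')=0$ for all $\beta\in U_1$.

Put $e_\alpha=a_\alpha-c_\alpha$ for $\alpha\in U$. The form $c_\alpha$ is parallel, and $\sigma_\beta=0$ for each of its values $\beta$. So \eqref{eq:grad} holds with $e_\alpha$ in place of $a_\alpha$ on both sides. As $Pe_\alpha=0$, Lemma \ref{lem:cocycle} gives
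\[
a_\alpha=c_\alpha+O(1)\qquad\text{for all }\alpha\in U.
\]
In particular $\lambda\circ a_{\alpha}$ and $\lambda'\circ a_{-\alpha}$ are bounded. For $Y,Z\in TN$ we conclude that
\begin{equation}\label{eq:bounds}
\begin{gathered}
g(X_\lambda,d\phi_\alpha Y)=O(|Y|),\qquad g(Y,d\phi_\alpha X_{\lambda'})=O(|Y|),\\
|d\phi_\alpha Z-\xi_{c_\alpha(Z)}|=O(|Z|).
\end{gathered}
\end{equation}

Consider the function $f_\alpha(p)=g\big(X_\lambda|_{\phi_\alpha(p)},d\phi_\alpha(X_{\lambda'}|_p)\big)$ on $N$. The covariant derivatives of $X_\lambda$ and $X_{\lambda'}$ are orthogonal to $\cF$, hence tangent to $N$. Using \eqref{eq:bounds}, then \eqref{eq:lift} and the invariance of the functions in $W$, we get
\begin{align*}
df_\alpha(Z)&=g(\nabla_{d\phi_\alpha Z}X_\lambda,\,d\phi_\alpha X_{\lambda'})+g(X_\lambda,\,d\phi_\alpha\nabla_ZX_{\lambda'})\\
&=g(\nabla_{\xi_{c_\alpha(Z)}}X_\lambda,\,d\phi_\alpha X_{\lambda'})+O(|Z|)\\
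&=A_{c_\alpha(Z)}(\lambda,\lambda')+O(|Z|).
\end{align*}
The $1$-form $\omega_\alpha(Z)=A_{c_\alpha(Z)}(\lambda,\lambda')$ is transverse and parallel, so it has constant norm on $N$. Evaluating at a critical point of $f_\alpha$ shows that this norm is bounded independently of $\alpha$. But $\omega_\alpha$ is linear in $\alpha$, so it vanishes. The values $c_\alpha(Z)$ span $U_1$, and the theorem follows.
\end{proof}

\section{Proof of Theorem A}

Write $m=2^{4a+b}m'$ with $m'$ odd and $0\leq b\leq3$, and let $\rho(m)=8a+2^b$ be the Radon--Hurwitz number. We use two classical results.
\begin{enumerate}
\item[(i)] The sphere $\sph^{m-1}$ has at most $\rho(m)-1$ continuous vector fields that are linearly independent at every point \cite{Adams}.
\item[(ii)] For $m$ even, a vector space of real symmetric $m\times m$ matrices whose nonzero elements are invertible has dimension at most $\rho(m/2)+1$ \cite{ALP}.
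\end{enumerate}

\begin{proof}[Proof of Theorem A]
Suppose that $k\geq\nu$ and that $W$ does not split $M$ with fiber $\pm\sph^k$. By Proposition \ref{prop:dichotomy}, $\mu=0$ and $k=\nu$, so we are in the borderline case of Section 5. Put $m=k+1$. We must show that $m$ is $4$ or $8$.

We first claim that $\dim\ft\geq m/2$. This is clear if $\dim\ft\geq k$. Otherwise take $\fs$ and $L$ from Theorem \ref{thm:isotropic}. By Lemma \ref{lem:nondeg}, $L$ has dimension $m-\dim\fs$ and is isotropic for a nondegenerate $2$-form. Hence $\dim\fs\geq m/2$, which proves the claim.

On the other hand, as $A$ runs through a basis of $\ft$, the maps $x\mapsto i_xA$ are tangent vector fields on $\sph^{m-1}$. They are independent at every point by Lemma \ref{lem:nondeg}. So (i) gives
\[
m/2\leq\dim\ft\leq\rho(m)-1.
\]
For $m\geq3$ this is possible only if $m=4$, $8$ or $16$.

Suppose that $m=16$. Then $\dim\ft=8<k$, and for every $x$ we must have $\fs=\ft$. So for each nonzero $x\in W^*$ the space
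\[
L_x=\{y:A(x,y)=0\ \text{ for all }A\in\ft\}
\]
contains $x$, has dimension $8$, and is Lagrangian for every nonzero $A\in\ft$. If $0\neq y\in L_x$, then $L_x\subset L_y$, and so $L_x=L_y$. Distinct members of this family are therefore complementary. They cover $W^*$, so we can pick three distinct ones $L,L',L''$. Then $L''$ is the graph of an isomorphism $J:L\to L'$.

For nonzero $A\in\ft$, the bilinear form $(y,y')\mapsto A(y,Jy')$ on $L$ is nondegenerate because $L$ and $L'$ are complementary Lagrangians. It is symmetric because $L''$ is Lagrangian. We have obtained an $8$-dimensional space of symmetric $8\times8$ matrices whose nonzero elements are invertible. This contradicts (ii), since $\rho(4)+1=5$. Thus $k=3$ or $7$.

The remaining pairs are those with $k=\nu\in\{3,7\}$ and those with $\nu\geq k+1$. Example \ref{ex:37} covers the first kind, and Example \ref{ex:sol} covers $\nu=k+1$. Taking the product with a flat torus of signature $(j,j)$ raises the index by $j$. In all these examples $W$ has a basis with $\sum w_i^2=1$, so it is the full solution space. The distribution $\cF$ is totally null, so $W$ does not split the metric near any point.
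\end{proof}

\end{document}
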